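\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\im}{im}

\title[Coxeter groups with manifold nerve]{Coxeter groups with manifold nerve and a sharp Charney--Davis inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Charney--Davis inequality for flag triangulations of arbitrary closed manifolds of odd dimension, with a correction term given by the Betti numbers. We construct triangulations attaining equality in every odd dimension and for every choice of Betti numbers. The inequality comes from a computation of the $\ell^2$-Betti numbers of Coxeter groups whose nerve is a closed manifold. The same computation bounds the middle Betti number of an orientable $2k$-manifold containing a given flag $k$-complex.
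\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
For a finite simplicial complex $L$ put
\[
\kappa(L)=\sum_{\sigma}\left(-\tfrac12\right)^{|\sigma|},
\]
where $\sigma$ runs over all simplices, including the empty one, and $|\sigma|$ is the number of vertices. If $L$ is flag, then $\kappa(L)$ is the Euler characteristic of the right-angled Coxeter group $W_L$. Charney and Davis \cite{CD95} conjectured that $(-1)^m\kappa(L)\geq0$ whenever $L$ is a flag $(2m-1)$-sphere. The Davis complex of $W_L$ is then a contractible manifold, so the inequality follows from the Singer Conjecture, which says that the $\ell^2$-Betti numbers vanish away from the middle dimension.

When $L$ is a manifold other than a homology sphere, every vertex of the Davis complex is singular, and both the vanishing and the inequality can fail. We determine what replaces them. The relevant earlier work is as follows.
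\begin{enumerate}
\item Davis and Okun \cite{DO01} proved the Singer Conjecture for $W_L$ when $L$ is a sphere of dimension at most $3$. For an orientable surface $L$ of genus $g$, they conjectured that the $\ell^2$-homology of $W_L$ is concentrated in degree $2$, where it has dimension $g$. They later proved vanishing in a range of degrees for barycentric subdivisions of manifolds \cite{DO04}.
\item Bibby, Odesky, Wang, Wang, Zhang, and Zheng \cite{BOW20} conjectured that a flag $3$-manifold satisfies $f_1-5f_0+16\geq16\beta_1$, that is, $\kappa\geq\beta_1$. They showed that equality occurs for each value of $\beta_1$.
\item Choi \cite{Cho26} recently proved the Singer Conjecture, in a stronger form over $\FF_2$, for closed aspherical manifolds whose fundamental group virtually embeds in a right-angled Artin group. This covers nerves which are spheres. The analogue over $\FF_p$ is false for odd $p$ \cite{AOS21}.
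\item Without the flag condition, lower bounds on face numbers in terms of Betti numbers are well developed, as are their extremal cases; see \cite{NS09,MN14}.
\end{enumerate}

\subsection*{The inequality}
We write $\beta_i$ and $\widetilde\beta_i$ for ordinary and reduced Betti numbers. Coefficients are rational unless a field is indicated.

\begin{thmx}\label{A}
Let $L$ be a flag triangulation of a closed manifold of dimension $2m-1$, and let $\KK$ be $\FF_2$ or $\QQ$. Then
\begin{equation}\label{CD}
(-1)^m\kappa(L)\ \geq\ \sum_{i=0}^{m-1}(-1)^{m-1-i}\,\widetilde\beta_i(L;\KK).
\end{equation}
More generally, \eqref{CD} holds with $\chi(W)$ in place of $\kappa(L)$ for every Coxeter group $W$ whose nerve $L$ is a closed $(2m-1)$-manifold.
\end{thmx}

For $m=2$ this is the inequality conjectured in \cite{BOW20}, over these two fields. In every dimension it shows that the original Charney--Davis inequality holds for manifolds that are only rational homology spheres.

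\subsection*{Sharpness}
The correction term cannot be improved.

\begin{thmx}\label{B}
Let $m\geq2$, and let $V_1,\dots,V_q$ be closed connected PL manifolds of dimensions $d_j$ with $1\leq d_j\leq m-1$. The connected sum of the manifolds $V_j\times S^{2m-1-d_j}$ has a flag triangulation for which \eqref{CD} is an equality over every field. In particular, equality occurs for every choice of $\beta_1,\dots,\beta_{m-1}\geq0$. If $m\geq5$, it also occurs for every finitely presented fundamental group.
\end{thmx}

Theorems~\ref{A} and \ref{B} therefore give the exact minimum of $(-1)^m\kappa$ over all flag triangulations of each of these manifolds. This includes every odd-dimensional product of two spheres of positive dimension.

\subsection*{$\ell^2$-Betti numbers}
The rational case of Theorem~\ref{A} is a consequence of the next result.

\begin{thmx}\label{C}
Let $W$ be a Coxeter group whose nerve $L$ is a closed manifold of dimension $n-1\geq1$. Then,
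\begin{enumerate}
\item $b^{(2)}_i(W)=\widetilde\beta_{i-1}(L)$ if $2i\leq n-2$;
\item $b^{(2)}_i(W)=0$ if $2i\geq n+2$;
\item $b^{(2)}_m(W)\geq\widetilde\beta_{m-1}(L)$ if $n=2m$;
\item $b^{(2)}_m(W)=\widetilde\beta_{m-1}(L)$ and $b^{(2)}_{m+1}(W)=\frac12\beta_m(L)$ if $n=2m+1$ and $L$ is orientable.
\end{enumerate}
\end{thmx}

In (3) the exact value is determined by $\chi(W)$. Item (4) extends the conjecture of Davis and Okun on surfaces to all even dimensions. We deduce the theorem from a statement about aspherical complexes with isolated singularities (Theorem~\ref{main}).

When there are no singular points, Theorem~\ref{main} is Choi's theorem. We claim no novelty for that case, nor for the strategy of proving rational vanishing through characteristic two. The use of squaring in characteristic two goes back to Papadakis and Petrotou \cite{PP20} in the setting of face rings. Section~\ref{sec squares} gives a self-contained argument of this kind, in a form that applies to manifolds with boundary. Our contributions are the analysis at the singular points and the construction behind Theorem~\ref{B}.

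\subsection*{Embeddings}
Item (4) yields an inequality of Heawood type.

\begin{thmx}\label{D}
Let $k\geq1$, and let $Z$ be a $k$-dimensional flag complex which is a subcomplex of a triangulated closed orientable $2k$-manifold $M$. Then $\beta_k(M)\geq2\,b^{(2)}_{k+1}(W_Z)$. In particular, the face numbers of $Z$ satisfy
\[
f_k(Z)\leq 2f_{k-1}(Z)+2^k\beta_k(M).
\]
If $Z$ is the join of $k+1$ sets of $q\geq2$ points, then $\beta_k(M)\geq(q-2)^{k+1}/2^k$.
\end{thmx}

For $k=1$ the last statement is the classical lower bound on the genus of $K_{q,q}$. For larger $k$ it is an analogue for joins of K\"uhnel's conjecture on skeleta of simplices; compare the quadratic bounds in \cite{DS22}.

\subsection*{Questions}
Our methods leave the following open.
\begin{enumerate}
\item Does \eqref{CD} hold in all dimensions over $\FF_p$ for odd $p$?
\item Which closed manifolds have a flag triangulation attaining equality?
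\end{enumerate}

\subsection*{Structure of the paper}
Section~\ref{sec prelims} collects background on Coxeter groups and division rings. Section~\ref{sec squares} contains two algebraic lemmas. In Section~\ref{sec sing} we prove Theorems~\ref{A} and \ref{C}. Section~\ref{sec tight}, which is independent of the earlier sections, proves Theorem~\ref{B}. Theorem~\ref{D} is proved in Section~\ref{sec embed}.

\section{Preliminaries}\label{sec prelims}

\subsection{Manifolds and Coxeter groups}
Unless we specify PL, a \emph{manifold} is a polyhedral homology manifold over $\ZZ$. This includes all triangulated topological manifolds. Compact manifolds in this sense satisfy Poincar\'e--Lefschetz duality with local coefficients, and no orientation is needed in characteristic two.

Let $W$ be a finitely generated Coxeter group with a fixed set of Coxeter generators. Its \emph{nerve} $L$ is the complex of subsets of the generators which generate finite subgroups. The group $W$ acts properly and cocompactly on its contractible \emph{Davis complex} $\Sigma$. The action is simply transitive on vertices, and each vertex has link $L$ \cite[Chapters 7 and 8]{Dav08}. If $L$ is a closed $(n-1)$-manifold, then $\Sigma$ is an $n$-manifold away from its vertices. Haglund and Wise \cite{HW10} showed that $W$ has a finite index subgroup which embeds in a right-angled Artin group.

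\subsection{Division rings}
Let $G$ be a finitely generated subgroup of a right-angled Artin group, and let $\KK$ be a field. The group $G$ is residually torsion-free nilpotent \cite{DK92}, so we may fix a bi-invariant order and form the Malcev--Neumann division ring $\KK((G))$. For $H\leqslant G$, let $\cD_{\KK H}\subseteq\KK((H))$ be the division subring generated by $\KK H$. Comparing supports gives the following property, on either side:
\begin{equation}\label{linnell}
\text{representatives of distinct cosets of $H$ are linearly independent over $\cD_{\KK H}$.}
\end{equation}

Let $E*\Phi$ be a crossed product of a division ring $E$ with a locally indicable group $\Phi$. A division ring containing and generated by $E*\Phi$ is \emph{Hughes-free} if the following holds. Whenever $H\leqslant\Phi$ is finitely generated and $H/N=\langle tN\rangle$ is infinite cyclic, the powers of $t$ are linearly independent over the division subring generated by $E*N$. By \eqref{linnell}, $\cD_{\KK G}$ is Hughes-free. We use two classical results.
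\begin{enumerate}
\item[(H)] A Hughes-free division ring is unique up to isomorphism over $E*\Phi$ \cite{Hug70}. In particular, $g\mapsto g^{-1}$ extends to an anti-automorphism of $\cD_{\KK G}$.
\item[(F)] If $\Phi$ is free and $U$ is Hughes-free over $S=E*\Phi$, then $U\otimes_SU=U$ and $\Tor^S_i(U,U)=0$ for $i\geq1$.
\end{enumerate}
To explain (F), the ring $S$ is a free ideal ring, and so is hereditary. The ring $U$ is its universal division ring of fractions \cite{Lew74,JZ21}, and hence a universal localisation of $S$ \cite[Chapter 7]{Coh06}. Universal localisations are ring epimorphisms with vanishing $\Tor_1$ \cite[Chapter 4]{Sch85}.

For a complex $C$ of finitely generated free $\ZZ G$-modules, set
\[
b^{(2)}_i(C;\KK)=\dim H_i(\cD_{\KK G}\otimes_{\ZZ G}C)=\dim H^i(\Hom_{\ZZ G}(C,\cD_{\KK G})),
\]
with dimensions taken over $\cD_{\KK G}$. We use the same notation for a finite complex with a given regular $G$-cover. For $\KK=\QQ$ these are the usual $\ell^2$-Betti numbers; see \cite{JZ21} and \cite[Chapter 10]{Luc02}.

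\begin{lemma}\label{compare}
We have $b_i^{(2)}(C;\QQ)\leq b_i^{(2)}(C;\FF_2)$ for all $i$.
\end{lemma}

\begin{proof}
By \cite[Lemma A.5]{FH25} (see also \cite[Theorem 3.6]{AOS24}), a finitely presented $\KK G$-module $M$ satisfies
\[
\dim(\cD_{\KK G}\otimes_{\KK G}M)=\inf_{[G:H]<\infty}\frac{\dim_\KK(\KK\otimes_{\KK H}M)}{[G:H]}.
\]
Apply this to the cokernel of a matrix over $\ZZ G$. Each term on the right is at least as large for $\FF_2$ as for $\QQ$. So each differential of $C$ has rank over $\cD_{\QQ G}$ at least its rank over $\cD_{\FF_2G}$.
\end{proof}

\section{Squares in characteristic two}\label{sec squares}

In this section $G$ is a finitely generated subgroup of a right-angled Artin group and $\cD=\cD_{\FF_2G}$. Undecorated tensor products are over $\FF_2$ and carry the diagonal action.

\subsection{The tensor square of $\cD$}

\begin{lemma}\label{tor}
We have $H_i(G;\cD\otimes\cD)=0$ for all $i\geq1$.
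\end{lemma}

\begin{proof}
The anti-automorphism in (H) identifies this group with $\Tor_i^{\FF_2G}(\cD,\cD)$.

A right-angled Artin group $A_\Gamma$ is an HNN extension of $A_{\Gamma-v}$. The kernel of the retraction $A_\Gamma\to A_{\Gamma-v}$ acts freely on the Bass--Serre tree, so it is free. Deleting vertices one at a time and intersecting the kernels with $G$, we obtain normal subgroups
\[
1=G_0\leqslant G_1\leqslant\dots\leqslant G_\ell=G
\]
of $G$ with every $G_{j+1}/G_j$ free. Let $\cD_j=\cD_{\FF_2G_j}$, and let $R_j\subseteq\cD$ be the subring generated by $\cD_j$ and $G$. Thus $R_0=\FF_2G$ and $R_\ell=\cD$.

Fix $j$ and let $S$ be the subring generated by $\cD_j$ and $G_{j+1}$. By \eqref{linnell}, $S$ is a crossed product $\cD_j*(G_{j+1}/G_j)$, and $\cD_{j+1}$ is Hughes-free over it. If $t$ runs through a transversal of $G_{j+1}$ in $G$, then $R_j=\bigoplus_tSt$ and $R_{j+1}=\bigoplus_t\cD_{j+1}t$. So $R_j$ is free over $S$ and $R_{j+1}=\cD_{j+1}\otimes_SR_j$. Since $\cD$ is a direct sum of copies of $\cD_{j+1}$, property (F) gives
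\[
R_{j+1}\otimes^{\mathbf L}_{R_j}\cD\ \simeq\ \cD_{j+1}\otimes^{\mathbf L}_S\cD\ \simeq\ \cD,
\]
via multiplication. By induction $R_j\otimes^{\mathbf L}_{R_0}\cD\simeq\cD$ for every $j$. The case $j=\ell$ is the lemma.
\end{proof}

\subsection{Cup squares}
Let $Y$ be a simplicial complex with a regular $G$-cover $\widetilde Y$, not necessarily connected. For an $\FF_2G$-module $V$ we write $C^*(Y;V)=\Hom_G(C_*(\widetilde Y),V)$.

\begin{lemma}\label{square}
Let $k\geq0$. Suppose that $H^i(Y;V)=0$ for $i<k$ and that $H^i(Y;V\otimes V)=0$ for $i<2k$. If $x\in H^k(Y;V)$ satisfies $x\cup x=0$ in $H^{2k}(Y;V\otimes V)$, then $x=0$.
\end{lemma}

\begin{proof}
Let $T$ swap the factors of $V\otimes V$ and put $N=1+T$, so that $N^2=0$. The map $v\mapsto v\otimes v$ induces an isomorphism of $G$-modules $V\to\ker N/\im N$. Let $\varphi\colon\ker N\to V$ be the resulting surjection.

Order the vertices of $Y$ and represent $x$ by a cocycle $a$. Steenrod's products \cite{Ste47} give cochains $c_i=a\cup_ia\in C^{2k-i}(Y;V\otimes V)$. Here $c_0$ represents $x\cup x$, and
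\[
\delta c_i=Nc_{i-1}\ \ (i\geq1),\qquad c_k(\sigma)=a(\sigma)\otimes a(\sigma),\qquad c_i=0\ \ (i>k).
\]
We first find cochains $e_i\in C^{2k-i-1}(Y;V\otimes V)$, with $e_{-1}=0$, such that
\begin{equation}\label{Ei}
c_i=Ne_{i-1}+\delta e_i\qquad\text{for all }i\geq0.
\end{equation}
The hypothesis $x\cup x=0$ provides $e_0$. Given $e_0,\dots,e_{i-1}$, we have
\[
\delta(c_i+Ne_{i-1})=Nc_{i-1}+N(c_{i-1}+Ne_{i-2})=0.
\]
This cocycle has degree less than $2k$, so it is a coboundary $\delta e_i$.

Next we arrange that $e_i=0$ for all $i>k$. For degree reasons $e_i=0$ when $i\geq2k$. Suppose that $l>k$ is the largest index with $e_l\neq0$. Equations \eqref{Ei} for $i=l+1$ and $i=l$ give $Ne_l=0$ and $\delta e_l=Ne_{l-1}$. So $\varphi e_l$ is a $V$-valued cocycle of degree less than $k$, and it equals $\delta b$ for some $b$. As $G$ acts freely on $\widetilde Y$, we can lift $b$ to a cochain $b'$ with values in $\ker N$. Then $e_l+\delta b'$ takes values in $\im N$, so it equals $Nf$ for some cochain $f$. Replace $e_l$ by $0$ and $e_{l-1}$ by $e_{l-1}+\delta f$. All equations \eqref{Ei} continue to hold, because
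\[
N(e_{l-1}+\delta f)=\delta e_l+\delta(e_l+\delta b')=0.
\]
Repeating this step gives $e_i=0$ for all $i>k$.

Now \eqref{Ei} for $i=k+1$ reads $Ne_k=0$. Applying $\varphi$ to \eqref{Ei} for $i=k$ yields $a=\delta(\varphi e_k)$.
\end{proof}

\section{Isolated singularities}\label{sec sing}

\subsection{The general statement}
Let $X$ be a finite connected aspherical simplicial complex whose fundamental group $G$ embeds in a right-angled Artin group. Let $S$ be a set of vertices such that $X\smallsetminus S$ is an $n$-manifold without boundary, where $n\geq2$. The link $L_s$ of each $s\in S$ is then a closed $(n-1)$-manifold. Put
\[
B_i(\KK)=\sum_{s\in S}\widetilde\beta_i(L_s;\KK).
\]

\begin{thm}\label{main}
Let $\KK$ be $\FF_2$ or $\QQ$. The following hold:
\begin{enumerate}
\item $b^{(2)}_i(X;\KK)=B_{i-1}(\KK)$ if $2i\leq n-2$;
\item $b^{(2)}_i(X;\KK)=0$ if $2i\geq n+2$;
\item $b^{(2)}_m(X;\KK)\geq B_{m-1}(\KK)$ if $n=2m$;
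\item if $n=2m+1$ and every $L_s$ is orientable, then $b^{(2)}_m(X;\QQ)=B_{m-1}(\QQ)$ and $b^{(2)}_{m+1}(X;\QQ)=\frac12B_m(\QQ)$.
\end{enumerate}
\end{thm}

Let $Y$ be obtained from $X$ by removing small open cone neighbourhoods of the points of $S$. This is a compact $n$-manifold with $\partial Y=\bigsqcup_sL_s$. We equip it with the $G$-cover pulled back from $X$, which is trivial over each $L_s$. We keep the notation $\cD=\cD_{\FF_2G}$ and prove two lemmas about $Y$.

\begin{lemma}\label{Y}
We have $H^k(Y;\cD)=0$ whenever $2k\leq n-2$. If $n=2m+1$ and $x\in H^m(Y;\cD)$ is non-zero, then $x\cup x$ has non-zero restriction to $H^{2m}(\partial Y;\cD\otimes\cD)$.
\end{lemma}

\begin{proof}
Write $U=\cD\otimes\cD$. Duality and excision give
\[
H^i(Y;U)\cong H_{n-i}(Y,\partial Y;U)\cong H_{n-i}(X,S;U).
\]
Since $X$ is aspherical, Lemma~\ref{tor} shows that $H_j(X;U)=0$ for $j\geq1$. Hence $H_j(X,S;U)=0$ for $j\geq2$, and the boundary map $H_1(X,S;U)\to H_0(S;U)$ is injective.

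The first conclusion says that $H^i(Y;U)=0$ for $i\leq n-2$. Lemma~\ref{square} and induction on $k$ now give $H^k(Y;\cD)=0$ for $2k\leq n-2$.

The injective boundary map factors through $H_1(Y,\partial Y;U)\to H_0(\partial Y;U)$. Under duality this is the restriction $H^{n-1}(Y;U)\to H^{n-1}(\partial Y;U)$, which is therefore injective. If $n=2m+1$, then Lemma~\ref{square} applies with $k=m$, and the second assertion follows.
\end{proof}

Surjectivity of a map on homology need not pass from $\FF_2$ to $\QQ$. The next proof gets around this, and orientability is used to control the $2$-torsion of the links.

\begin{lemma}\label{onto}
Suppose that $n=2m+1$ and that every $L_s$ is orientable. Then the map $H_m(\partial Y;\cD_{\QQ G})\to H_m(Y;\cD_{\QQ G})$ is surjective.
\end{lemma}

\begin{proof}
Choose a lift of each $L_s$ to $\widetilde Y$. Let $C'$ be obtained from $C_*(\widetilde Y)$ by adding the free module $\bigoplus_s\ZZ G\otimes_\ZZ Z_m(L_s;\ZZ)$ in degree $m+1$, where the differential sends an integral cycle to its lift. The cokernel of the map in the statement is $H_m(\cD_{\QQ G}\otimes_{\ZZ G} C')$. By Lemma~\ref{compare}, it suffices to show that $H^m(\Hom_{\ZZ G}(C',\cD))=0$.

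This group consists of the classes $x\in H^m(Y;\cD)$ which vanish on every integral $m$-cycle of every $L_s$. Fix $s$ and write $x|_{L_s}=\sum_j\xi_j\otimes d_j$, where $\xi_j\in H^m(L_s;\FF_2)$ and the $d_j\in\cD$ are linearly independent over $\FF_2$. Each $\xi_j$ vanishes on integral cycles, so it lies in the subgroup $\Ext(H_{m-1}(L_s;\ZZ),\FF_2)$. This subgroup is the image of $\Ext(H_{m-1}(L_s;\ZZ),\ZZ)$. Thus $\xi_j$ is the reduction of a torsion class in $H^m(L_s;\ZZ)$.

As $L_s$ is orientable, $H^{2m}(L_s;\ZZ)$ is torsion-free, and so all products $\xi_j\cup\xi_l$ vanish. Hence $x\cup x$ restricts to zero on $\partial Y$, and $x=0$ by Lemma~\ref{Y}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{Y} and \ref{compare} give $b_i^{(2)}(Y;\KK)=0$ for $2i\leq n-2$. With coefficients in $\cD_{\KK G}$, the pair $(X,Y)$ has the exact sequence
\begin{equation}\label{les}
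H_i(Y)\to H_i(X)\to\bigoplus_{s\in S}\cD_{\KK G}\otimes_\KK\widetilde H_{i-1}(L_s;\KK)\to H_{i-1}(Y).
\end{equation}
Items (1) and (3) follow at once.

For (2), let $2i\geq n+2$. Then $i\geq2$, so
\[
H_i(X;\cD)\cong H_i(X,S;\cD)\cong H^{n-i}(Y;\cD)=0.
\]
The rational case follows from Lemma~\ref{compare}.

We turn to (4). Each $L_s$ bounds a cone in $X$, so by Lemma~\ref{onto} the first map in \eqref{les} is zero for $i=m$ and $\KK=\QQ$. The last term also vanishes. This gives $b_m^{(2)}(X;\QQ)=B_{m-1}(\QQ)$. Since $n$ is odd, $\chi(Y)=\frac12\chi(\partial Y)$. Poincar\'e duality in the links now yields
\[
\chi(X)=\sum_{s\in S}\left(1-\tfrac12\chi(L_s)\right)
=\sum_{i=0}^m(-1)^iB_{i-1}(\QQ)+(-1)^{m+1}\tfrac12B_m(\QQ).
\]
On the other hand $\chi(X)=\sum_i(-1)^ib^{(2)}_i(X;\QQ)$, and every term except the one with $i=m+1$ has been computed. Comparing the two expressions finishes the proof.
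\end{proof}

\subsection{Coxeter groups}

\begin{proof}[Proof of Theorems~\ref{A} and \ref{C}]
Choose a subgroup $G\leqslant W$ of finite index $d$ which embeds in a right-angled Artin group. It is torsion-free, so $X=\Sigma/G$ is aspherical. After subdivision, Theorem~\ref{main} applies, with $S$ the image of the vertex set of $\Sigma$. There are $d$ points in $S$, each with link $L$. Dividing by $d$ gives Theorem~\ref{C}.

If $n=2m$, then items (1)--(3) of Theorem~\ref{main} give
\[
(-1)^m\chi(W)=\frac1d\sum_{i=0}^m(-1)^{m-i}b_i^{(2)}(X;\KK)\geq\sum_{i=1}^{m}(-1)^{m-i}\widetilde\beta_{i-1}(L;\KK).
\]
This is \eqref{CD}. Finally, a flag complex $L$ is the nerve of $W_L$, and $\chi(W_L)=\kappa(L)$.
\end{proof}

\section{Triangulations attaining equality}\label{sec tight}

Theorem~\ref{B} will follow from the next proposition. An \emph{octahedral sphere} is a join of copies of $S^0$.

\begin{prop}\label{tight}
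Let $V$ be a closed PL manifold of dimension $d\geq1$, and let $r>d$. Then $V\times S^{r-1}$ has a flag PL triangulation $K$ with $\kappa(K)=1-\chi(V)$. Moreover, $K$ has two non-adjacent vertices whose links are octahedral spheres.
\end{prop}

We regard $V\times S^{r-1}$ as the boundary of $V\times[-1,1]^r$, and cut up each pair of opposite sides by its own cell structure on $V$. The $r$ structures will be in general position. As $r>d$, each point of $V$ then lies inside a top-dimensional cell of one of them, and this makes its contribution to $\kappa$ vanish.

\subsection{The cell structures}
For a simplex $\sigma$ of a triangulation $T$, write $D(\sigma)$ for the dual cell, a subcomplex of the barycentric subdivision $\sd T$. We recall the following standard facts \cite{RS72}.
\begin{enumerate}
\item[(a)] The cells dual to a set of vertices have a common point exactly when the vertices span a simplex $\sigma$. Their intersection is then $D(\sigma)$.
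\item[(b)] A subcomplex $Q\subseteq T$ meets $D(\sigma)$ if and only if $\sigma\in Q$.
\item[(c)] If $Q$ is a PL manifold and $\sigma\in Q$, then $Q\cap D(\sigma)$ is a PL ball of dimension $\dim Q-\dim\sigma$. Its boundary is the union of $\partial Q\cap D(\sigma)$ and the sets $Q\cap D(\tau)$ with $\tau\supsetneq\sigma$.
\end{enumerate}

Let $T_1$ be a flag PL triangulation of $V$, and set $T_{a+1}=\sd^2T_a$ for $a<r$. The \emph{cells of level $a$} are the dual cells $D_a(\sigma)$ of $T_a$. Barycentric subdivision makes a complex flag and makes its subcomplexes full. Hence:
\begin{enumerate}
\item[($*$)] each $T_a$ is flag, and every cell of level less than $a$ is a full subcomplex of $T_a$.
\end{enumerate}

To produce the octahedral links we refine $T_r$. Subdivide it barycentrically until some $d$-simplex $v_0\cdots v_d$, along with all simplices meeting it, lies in the interior of a single $d$-simplex $\Delta$ of $\sd T_{r-1}$. Put $w_0=v_0$. For $j=1,\dots,d$ in turn, stellarly subdivide the edge $w_{j-1}v_j$ and call the new vertex $w_j$. By induction, when $w_j$ is created its link is the join of $j$ copies of $S^0$ with the original link of $v_0\cdots v_j$. So $w=w_d$ has an octahedral link. Edge subdivisions preserve flagness, and these ones take place inside $\Delta$, so ($*$) still holds.

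Given $A\subseteq\{1,\dots,r\}$ and a tuple $\sigma=(\sigma_a)_{a\in A}$ of non-empty simplices $\sigma_a\in T_a$, put
\[
Q(\sigma)=\bigcap_{a\in A}D_a(\sigma_a).
\]
For $A=\emptyset$ we take $Q(\sigma)=V$.

\begin{lemma}\label{cells}
Suppose that $A\neq\emptyset$.
\begin{enumerate}
\item If $Q(\sigma)$ is non-empty, then it is a PL ball of dimension $d-\sum_a\dim\sigma_a$. Its boundary is the union of the sets $Q(\tau)$, over all tuples $\tau\neq\sigma$ indexed by $A$ with $\tau_a\supseteq\sigma_a$.
\item Any family of top-dimensional cells, of arbitrary levels, which meet pairwise has a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), induct on $|A|$, starting from the closed manifold $V$. If $a=\max A$, then $\bigcap_{b\in A,\,b<a}D_b(\sigma_b)$ is a PL manifold and a subcomplex of $T_a$. Now apply (b) and (c).

For (2), let $A$ be the set of levels which occur. By (a) and flagness, the given cells of level $a$ are dual to the vertices of a simplex $\sigma_a$. Let $a=\max A$, and let $E$ be one of the given cells of smaller level. By (b), each vertex of $\sigma_a$ lies in $E$. Since $E$ is full, $\sigma_a\subseteq E$. The barycentre of $\sigma_a$ is therefore a common point.
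\end{proof}

\subsection{The nerve}

\begin{proof}[Proof of Proposition~\ref{tight}]
Let $N=V\times[-1,1]^r$. We cover $\partial N\cong V\times S^{r-1}$ by the \emph{facets}
\[
F(a,\varepsilon,x)=\{(p,t)\in N\mid p\in D_a(x),\ t_a=\varepsilon\},
\]
where $1\leq a\leq r$, $\varepsilon=\pm1$, and $x$ is a vertex of $T_a$. Let $K$ be the nerve of this cover. A simplex $\omega$ of $K$ is specified by a set $A$, a sign $\varepsilon_a$ for each $a\in A$, and a tuple $\sigma$ indexed by $A$ with $Q(\sigma)\neq\emptyset$. Write $Q_\omega=Q(\sigma)$. The intersection of the facets in $\omega$ is
\[
F_\omega=Q_\omega\times\{t\in[-1,1]^r\mid t_a=\varepsilon_a\text{ for }a\in A\}.
\]

\emph{The complex $K$ is a flag triangulation of $\partial N$.} Two facets of the same level which meet have the same sign, so flagness follows from Lemma~\ref{cells}(2). By Lemma~\ref{cells}(1), for $\omega\neq\emptyset$ the set $F_\omega$ is a PL ball of dimension $d+r-|\omega|$, whose boundary is the union of the $F_{\omega'}$ with $\omega'\supsetneq\omega$. Thus its interior consists of the points lying in precisely the facets of $\omega$. The $F_\omega$ therefore form a regular PL cell decomposition of $\partial N$, with face poset opposite to that of $K$. The order complex of this poset triangulates $\partial N$ and is also $\sd K$.

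\emph{We have $\kappa(K)=1-\chi(V)$.} Define a function on $V$ by
\[
h=\sum_{\omega}\left(-\tfrac12\right)^{|\omega|}\mathbf 1_{Q_\omega},
\]
where the empty simplex is included. Fix $p\in V$, and let $k_a\geq1$ be the number of top-dimensional cells of level $a$ which contain $p$. To choose $\omega$ with $p\in Q_\omega$ is to choose, independently for each $a$, either nothing, or a sign together with a non-empty set of these $k_a$ cells. Hence
\[
h(p)=\prod_{a=1}^r\left(1+2\big(2^{-k_a}-1\big)\right)=\prod_{a=1}^r\left(2^{1-k_a}-1\right).
\]
Lemma~\ref{cells}(1) gives $\sum_a(k_a-1)\leq d<r$. So some $k_a$ equals $1$, and $h(p)=0$.

All the $Q_\omega$ are subcomplexes of $\sd T_r$. Summing the values of $h$ on its open simplices, with signs according to dimension, we obtain
\[
0=\sum_\omega\left(-\tfrac12\right)^{|\omega|}\chi(Q_\omega)=\chi(V)+\kappa(K)-1.
\]

\emph{Octahedral links.} The facets $F(r,1,w)$ and $F(r,-1,w)$ are disjoint. For each $a<r$, the cell $D_r(w)\subseteq\operatorname{int}\Delta$ lies in one top-dimensional cell $D_a(x_a)$ of level $a$ and meets no other. So the link of $F(r,\pm1,w)$ in $K$ is the join of $\lk(w,T_r)$ with the $r-1$ pairs $\{F(a,1,x_a),F(a,-1,x_a)\}$. This is an octahedral sphere.
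\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Proposition~\ref{tight} to $V_j$ with $r=2m-d_j\geq m+1$, and call the result $K_j$. Over any field, $K_j$ and $V_j$ have the same Betti numbers in degrees at most $m-1$. Since $d_j\leq m-1$, the right-hand side of \eqref{CD} for $K_j$ equals
\[
(-1)^{m-1}(\chi(V_j)-1)=(-1)^m\kappa(K_j).
\]

It remains to take connected sums. Let $K$ and $K'$ be flag PL $(2m-1)$-manifolds with vertices $v$ and $v'$ whose links are the octahedral sphere $\Lambda$. Glue the full subcomplexes $K-v$ and $K'-v'$ along $\Lambda$. The result triangulates a connected sum, and it is flag because $\Lambda$ is full in both pieces. As $\kappa$ is multiplicative under joins and $\kappa(S^0)=0$, we have $\kappa(\Lambda)=0$. Also $\kappa(K)=\kappa(K-v)-\frac12\kappa(\Lambda)$. So $\kappa$ is additive under this operation, and so is the right-hand side of \eqref{CD}.

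Links of vertices not adjacent to $v$ or $v'$ are unchanged, so we can join $K_1,\dots,K_q$ in a chain. Each orientable summand has an orientation-reversing homeomorphism, so the choice of gluings does not affect the resulting manifold.

Taking the $V_j$ to be spheres realises every non-zero vector $(\beta_1,\dots,\beta_{m-1})$, and the octahedral sphere realises the zero vector. Finally, every finitely presented group is the fundamental group of a closed PL $4$-manifold.
\end{proof}

\section{Flag complexes in even-dimensional manifolds}\label{sec embed}

For a flag complex $K$, abbreviate $b_i(K)=b_i^{(2)}(W_K)$. We use the vertex deletion method of Davis and Okun \cite[Section 7]{DO01}. The $\ell^2$-homology of the pair $(K,K-v)$ in degree $i+1$ has dimension $\frac12b_i(\lk(v,K))$. The exact sequence of the pair therefore gives
\begin{equation}\label{delete}
b_i(K-v)\leq b_i(K)+\tfrac12\,b_i(\lk(v,K)).
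\end{equation}

\begin{lemma}\label{sub}
Let $K$ be a flag closed $(d-1)$-manifold with the homology of $S^{d-1}$. Then every full subcomplex $K'\subseteq K$ has $b_i(K')=0$ for $2i>d$.
\end{lemma}

\begin{proof}
The cases $d=0,1$ are clear. For $d\geq2$ the claim holds for $K$ itself by Theorem~\ref{C}. Pass from $K$ to $K'$ by deleting one vertex at a time. Each link which occurs is a full subcomplex of a vertex link of $K$. By induction on $d$, the last term of \eqref{delete} is zero at every step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
We may assume that $M$ is connected. Indeed, after subdividing the top-dimensional simplices we can form the connected sum of its components away from $Z$, which does not change $\beta_k$.

Stellarly subdivide all simplices of $M$ not in $Z$, in order of decreasing dimension, and call the result $K$. A simplex of $K$ is the join of a possibly empty $\sigma\in Z$ with the barycentres of a chain of simplices which contain $\sigma$ and do not lie in $Z$. Hence $Z$ is full in $K$, and $K$ is flag because $Z$ is.

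Theorem~\ref{C}(4) gives $b_{k+1}(K)=\frac12\beta_k(M)$. Delete the vertices outside $Z$ one at a time. By \eqref{delete} and Lemma~\ref{sub} with $d=2k$, the number $b_{k+1}$ never increases. So $2b_{k+1}(Z)\leq\beta_k(M)$.

The $\ell^2$-chains of the Davis complex of $W_Z$ in degree $i$ have dimension $f_{i-1}(Z)/2^i$, and the top degree is $k+1$. Therefore
\[
b_{k+1}(Z)\geq \frac{f_k(Z)}{2^{k+1}}-\frac{f_{k-1}(Z)}{2^k},
\]
which gives the bound on face numbers. For the join, the K\"unneth formula gives $b_{k+1}(Z)=(q/2-1)^{k+1}$.
\end{proof}

\end{document}
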